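\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Pe}{P_{\rm e}}
\allowdisplaybreaks

\title{Explicit Trellis Codes and Block Codes\\ with the Error Exponents of Random Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal error exponents of trellis codes and block codes are known from
random selection, whereas the known polynomial--time constructions have smaller
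exponents. We give a deterministic polynomial--time construction that attains
the exponents of random codes under maximum--likelihood decoding. As a trellis
code, it attains the random trellis coding exponent for every discrete
memoryless channel and every rate below the capacity $C$. As a block code, it
attains the random coding exponent for every channel at all rates from $3C/4$
to $C$. For binary--input, output--symmetric channels, it attains the
sphere--packing exponent at all rates from the critical rate to $C$. Near
capacity, the same exponents hold for the maximal error probability, provided
that the cutoff rate is below $C$. Finally, a variant of the construction
attains the channel dispersion.
\end{abstract}

\section{Introduction}

Merhav \cite{Merhav} investigated the error exponent of the typical random
trellis code, continuing a line of work on typical random block codes
\cite{BF}. One reason for the interest in typical codes is that a code is drawn
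once and then kept. Such a code is likely to be good, but no efficient way is
known to verify that it is. Behind this lies a question as old as random coding
itself: can one {\it construct} a code that is as reliable as a random one?

Here, a construction means a deterministic algorithm that runs in time
polynomial in the block length, or in the constraint length. Forney's
concatenated codes \cite{F66} can be constructed in this sense, and they have a
positive exponent at all rates below capacity (see also \cite{DP}). The largest
exponent that we know of for such constructions is that of the multilevel codes
of Blokh and Zyablov \cite{BZ}, \cite{WL}. Near capacity, it is about a quarter
of the optimal exponent. At a fixed error probability, polar codes with large
kernels come within $N^{-1/2+\alpha}$ of capacity at block length $N$, for any
fixed $\alpha>0$ \cite{GRY}, while the optimal gap is of order $N^{-1/2}$.
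These codes also have efficient decoders. But even with maximum--likelihood (ML)
decoding, the known proofs of optimal exponents use random codes. The closest
result is due to Thommesen \cite{Th}, who showed that concatenated codes reach
the random coding exponent if the inner codes are drawn independently at all
positions. For trellis codes, Shulman and Feder \cite{SF00} showed that random
time--invariant convolutional codes approach the exponent of time--varying ones
as the branches become long (see also \cite{Farkas}).

We show that the randomness can be dispensed with. Our encoder multiplies the
information sequence by the generator polynomial of a Reed--Solomon code, and
passes each resulting symbol through one fixed nonlinear table. The table is
computed greedily, without reference to the channel. The contributions are the
following.
\begin{enumerate}
\item The resulting trellis codes attain the random trellis coding exponent for
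every discrete memoryless channel (DMC) and every rate below capacity. At low
rates they can exceed it.
\item Suitably terminated, they attain the block random coding exponent for
every DMC when $R\ge 3C/4$. For binary--input, output--symmetric channels, they
attain the reliability function at all rates above the critical rate.
\item If the cutoff rate is below capacity, then on an interval of rates ending
at capacity, these exponents hold for every individual message.
\item With a different table, the codes attain the normal approximation of the
logarithm of the optimal code size, up to $O(\log N)$ bits.
\end{enumerate}
To our knowledge, these are the first polynomial--time constructions shown to
attain the sphere--packing exponent or the dispersion of a general DMC. The
results concern construction and encoding. Decoding is by the Viterbi
algorithm, at the same exponential cost as for random trellis codes.

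The main step is to show that polynomially many conditions on the table force
the joint types of the exponentially many pairs of paths to be distributed as in
a random code. Several of the tools are borrowed. Combining a table whose
differences are evenly distributed with a maximum distance separable (MDS) code
is a principle of cipher design \cite{Nyberg}, \cite{DR}. Fourier estimates for
product functions on an MDS code are used in the study of secret sharing
\cite{BDIR}. The minimum distance of low--rate concatenated codes with a single
inner code is studied in \cite{DMW} and \cite{MK}. Our greedy algorithm is an
instance of the method of pessimistic estimators \cite{Rag}.

The paper is organized as follows. Section 2 contains notation, the setting and
background. Section 3 describes the codes and states the results on error
exponents, which are proved in Section 4 and discussed in Section 5. Section 6
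treats a fixed error probability.

\section{Notation, Problem Setting, Background and Objectives}

\subsection{Notation}

Logarithms are to the base 2, except for $\ln$. Expectation is denoted by $\bE$
and an indicator by $\calI\{\cdot\}$. The channel $W$ has finite alphabets
$\calX$ and $\calY$, with $J=|\calX|$, and capacity $C=\max_QI(Q,W)>0$. An
$n$--type is the empirical distribution of a vector of length $n$, and
$\calT(Q)$ is the set of vectors of type $Q$. For a distribution $P$ on
$\calX^2$ whose two marginals equal $Q$, we write
\[
I(P)=D(P\|Q\times Q),\qquad
\Delta(P)=-\sum_{x,x'}P(x,x')\log\sum_y\sqrt{W(y|x)W(y|x')}\in[0,\infty].
\]
The symbol $n^{O(t)}$ denotes a factor of at most $n^{ct}$, where $c$ is a
constant.

The field with $q=2^m$ elements is $\F$, and $\chi(a)=(-1)^{{\rm Tr}(a)}$. The
Fourier transforms of functions on $\F$ and on $\F^2$ are
\[
\hat f(\alpha)=\sum_af(a)\chi(\alpha a),\qquad
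\hat f(\alpha,\beta)=\sum_{a,b}f(a,b)\chi(\alpha a+\beta b).
\]

\subsection{Problem Setting}

A time--invariant trellis code maps $m$--bit inputs $u_1,u_2,\ldots$ to branches
$\bx_i=f(u_i,\ldots,u_{i-k})\in\calX^n$. Its rate is $m/n$ and its constraint
length is $K=m(k+1)$. It is used in frames of $L$ branches, which start in the
zero state and end with $k$ zero inputs. A frame is therefore a block code of
length $nL$ with $q^{L-k}$ messages. The decoder is ML, with ties broken
arbitrarily. We denote by $\Pe$ the probability of any error in the frame,
averaged over the messages, and by $P_{\max}$ its maximum over the messages.

A sequence of block codes is {\it explicit} if a deterministic algorithm
constructs the code of length $N$, and encodes any given message, in time
polynomial in $N$. For trellis codes, $N$ is replaced by $K$. The algorithm is
given the design rates and the input distribution, rounded to logarithmically
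many digits.

\subsection{Background}

Gallager's functions \cite{Gal} are
\begin{align*}
E_0(\rho,Q)&=-\log\sum_y\Big[\sum_xQ(x)W(y|x)^{1/(1+\rho)}\Big]^{1+\rho},\\
E_{\rm x}(\rho,Q)&=-\rho\log\sum_{x,x'}Q(x)Q(x')
\Big[\sum_y\sqrt{W(y|x)W(y|x')}\Big]^{1/\rho}.
\end{align*}
The function $E_0$ is concave and analytic in $\rho$, and it vanishes at
$\rho=0$ with slope $I(Q,W)$. The cutoff rate is $R_0=\max_QR_0(Q)$, where
$R_0(Q)=E_0(1,Q)=E_{\rm x}(1,Q)$. The random coding exponent and the expurgated
exponent of block codes are
\[
E_{\rm r}(R,Q)=\max_{0\le\rho\le1}[E_0(\rho,Q)-\rho R],\qquad
E_{\rm ex}(R,Q)=\sup_{\rho\ge1}[E_{\rm x}(\rho,Q)-\rho R].
\]
Above the critical rate $R_{\rm crit}$, the function
$E_{\rm r}(R)=\max_QE_{\rm r}(R,Q)$ equals the sphere--packing exponent, and no
code has a larger exponent \cite{SGB}.

Random time--varying trellis codes have, with respect to $K$, the exponent
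\cite{F74}, \cite[Chap.\ 5]{VO}
\begin{equation}
E_{\rm rtc}(R,Q)=\sup\{E_0(\rho,Q)/R:\ 0<\rho\le1,\ E_0(\rho,Q)>\rho R\}.
\label{rtc}
\end{equation}
For $R<R_0(Q)$, this is $R_0(Q)/R$. For $R_0(Q)\le R<I(Q,W)$, it is the positive
root $\rho$ of $E_0(\rho,Q)=\rho R$. The corresponding converse, for rates above
$R_0$, is \cite[Theorem 5.4.1]{VO}. Below $R_0$, improved bounds for typical
codes are the subject of \cite{Merhav}.

\subsection{Objectives}

We seek explicit trellis codes with exponent $E_{\rm rtc}(R,Q)$, and explicit
block codes with exponent $E_{\rm r}(R)$. Our main interest is in the rates at
which these exponents cannot be improved.

\section{Main Results}

Let $\omega$ be a primitive element of $\F$, let $k<L<q$, and write
$\prod_{j=1}^k(z-\omega^j)=\sum_{j=0}^kg_jz^j$. We regard the inputs as elements
of $\F$. All our codes have the form
\begin{equation}
c_i=\sum_{j=0}^kg_ju_{i-j},\qquad \bx_i=\phi(c_i),\qquad i=1,\ldots,L,
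\label{code}
\end{equation}
where $\phi:\F\to\calX^n$ is the {\it inner map}. Both $m$ and $n$ are
logarithmic in the length, so $\phi$ is a table of polynomial size.

\begin{theorem}\label{t1}
For every DMC, every $Q$ and every $0<R<I(Q,W)$, there are explicit
time--invariant trellis codes of rate at least $R$, with $K\to\infty$ and
$k/L\to0$, such that
\[
\liminf_{K\to\infty}\frac{-\log\Pe}{K}\ge E_{\rm rtc}(R,Q).
\]
If $R<R_0(Q)$, the right--hand side may be replaced by $1+E_{\rm ex}(R,Q)/R$.
The codes depend only on $R$ and $Q$.
\end{theorem}

\begin{theorem}\label{t2}
There are explicit block codes of every large length $N$, with at least $2^{NR}$
messages, such that
\[
\liminf_{N\to\infty}\frac{-\log\Pe}{N}\ge E_{\rm r}(R)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $W$ is any DMC and $3C/4\le R<C$.
\item[(b)] $W$ is binary--input, output--symmetric and $R_{\rm crit}\le R<C$.
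\end{enumerate}
\end{theorem}

Both cases follow from a single sufficient condition, given in (\ref{cond})
below.

\begin{theorem}\label{t3}
For every DMC with $R_0<C$, there is $R^*<C$ such that for $R^*<R<C$, the bounds
of Theorems \ref{t1} and \ref{t2} hold, for the same codes, with $P_{\max}$ in
place of $\Pe$.
\end{theorem}

\section{Proofs of Theorems \ref{t1}--\ref{t3}}

We first construct the inner map, then count pairs of paths by their joint
types, and finally convert these counts into error bounds. In Subsections
\ref{inner}--\ref{err}, $Q$ is an $n$--type, $m\le n\log J$, and $n$ is large
enough in terms of $J$. For a joint $n$--type $P$ with both marginals $Q$, we
put
\[
\pi_P=2^{-nI(P)}.
\]

\subsection{The Inner Map}\label{inner}

We say that $P$ {\it occurs} if it is the joint type of $(\phi(a),\phi(b))$ for
some $a\ne b$.

\begin{lemma}\label{l1}
A map $\phi:\F\to\calT(Q)$ with the following properties, for some
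$\Theta=n^{O(1)}$, can be computed deterministically in time $J^{O(n)}$. Every
$P$ that occurs satisfies $q\pi_P\ge1/\Theta$. For each such $P$, there are
nonnegative functions $\Gamma_P(a,b)$ and $\Gamma_{P,a}(b)$, both at least $1$
whenever $a\ne b$ and $(\phi(a),\phi(b))$ has type $P$, such that
\begin{align}
\sum_a\Gamma_P(a,a+d)&\le\Theta q\pi_P\quad\text{for all }d\in\F,\label{p1}\\
|\hat\Gamma_P(\alpha,\beta)|&\le\Theta\cdot
\begin{cases}
q^2\pi_P&\text{if }\alpha=\beta=0,\\
q^{3/2}\pi_P&\text{if exactly one of $\alpha,\beta$ is zero},\\
q\sqrt{\pi_P}&\text{otherwise},
\end{cases}\label{p2}\\
|\hat\Gamma_{P,a}(\beta)|&\le\Theta\cdot
\begin{cases}
q\pi_P&\text{if }\beta=0,\\
\sqrt{q\pi_P}&\text{otherwise}.
\end{cases}\label{p3}
\end{align}
\end{lemma}

\begin{proof}
We choose $M=n^2q$ candidate words and then give each one a label in $\F$. The
surplus of candidates allows labels to be repeated, so that they can be chosen
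one at a time without constraints.

{\it The candidates.} This step is a constructive form of the packing argument
of \cite{CK}. Let $\hat I(\bx,\bx')$ be the mutual information of the joint type
of $(\bx,\bx')$. Note that $2^{n\hat I}$ is rational. If $\bx\in\calT(Q)$ is
fixed and $\bx'$ is uniform on $\calT(Q)$, then the joint type is $P$ with
probability at most $(n+1)^J\pi_P$. The mean of $2^{n\hat I(\bx,\bx')}$ is
therefore at most $B=(n+1)^{J+J^2}$.

Choose $2M$ words of $\calT(Q)$ in turn, each minimizing the sum of
$2^{n\hat I}$ with its predecessors. For each word, consider the sum of
$2^{n\hat I}$ with all the others. The average of these sums is at most $2MB$,
so we can keep $M$ words, $\bx_1,\ldots,\bx_M$, whose sums are at most $4MB$.
Define
\[
G_P(i,j)=\calI\{i\ne j,\ (\bx_i,\bx_j)\text{ has type }P\},\qquad
\mu_P=4MB\pi_P.
\]
Every row sum of $G_P$ is at most $\mu_P$. In particular, $G_P=0$ unless
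$\mu_P\ge1$. From now on we consider only types with $\mu_P\ge1$. This set of
types is closed under transposition.

{\it A balancing rule.} We choose the labels $a_1,\ldots,a_M\in\F$ in turn. A
{\it test} is a sequence of rational--valued functions
$\zeta_j=\zeta_j(a_1,\ldots,a_j)$, each of which has zero average over $a_j$.
Given $H$ tests, we choose $a_j$ to minimize
\[
U_j=\sum_{\rm tests}\Big[\prod_{i\le j}(1+\zeta_i)+\prod_{i\le j}(1-\zeta_i)\Big].
\]
The average of $U_j$ over $a_j$ is $U_{j-1}$, and hence $U_j\le U_0=2H$. Suppose
that $|\zeta_i|\le1/2$ for all tests and all $i\le j$, at the labels actually
chosen. Then every product is positive, and so it is at most $2H$. Since
$\ln(1+\zeta)\ge\zeta-\zeta^2$ for $|\zeta|\le1/2$, every test satisfies
\begin{equation}
\Big|\sum_{i\le j}\zeta_i\Big|\le\ln(2H)+\sum_{i\le j}\zeta_i^2.
\label{bal}
\end{equation}

{\it The tests.} Let $\Lambda=\lceil\ln(2H)\rceil+1$,
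$\sigma_P=\lceil\sqrt{\mu_P}\rceil$ and $M'=\lceil\sqrt M\rceil$. For given $P$
and $d$, let $w_j(a)$ be the number of $i<j$ with $G_P(j,i)=1$ and $a_i=a+d$.
Its average over $a$, denoted by $\bar w_j$, is at most $\mu_P/q$. We use the
following tests, for all $P$, all $l\le M$, all $a,d\in\F$ and all nonzero
$\alpha,\beta\in\F$:
\begin{align*}
\text{(i)}\quad\zeta_j&=\tfrac12\big(\calI\{a_j=a\}-1/q\big),\\
\text{(ii)}\quad\zeta_j&=\frac{G_P(l,j)\chi(\beta a_j)}{2\sigma_P},\\
\text{(iii)}\quad\zeta_j&=\frac{\chi(\alpha a_j)}{2\mu_PM'}\sum_{i\le M}G_P(j,i),\\
\text{(iv)}\quad\zeta_j&=\frac{\chi(\alpha a_j)}{4\sigma_P\Lambda M'}
\sum_{i<j}G_P(j,i)\chi(\beta a_i),\\
\text{(v)}\quad\zeta_j&=\frac{w_j(a_j)-\bar w_j}{8n^2}.
\end{align*}
Their number is $H\le n^{O(1)}q^2$, so $\Lambda=O(n)$, and $4\Lambda<n^2$ for
large $n$.

We verify that $|\zeta_j|\le1/2$ by induction on $j$. For (i)--(iii) this is
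immediate. Suppose that it holds for all tests up to step $j$, so that
(\ref{bal}) is available. Let $f_j(a)$ be the number of $i\le j$ with $a_i=a$.
For (i), the bound $\zeta_i^2\le|\zeta_i|/2$ gives
$\frac12|f_j(a)-j/q|\le\Lambda+\frac14(f_j(a)+j/q)$. Hence
\begin{equation}
\tfrac13(j/q-4\Lambda)\le f_j(a)\le3j/q+4\Lambda\le4n^2.
\label{fib}
\end{equation}
For (ii), the sum of squares is at most $1/4$. Hence
\begin{equation}
\Big|\sum_{i\le j}G_P(l,i)\chi(\beta a_i)\Big|\le2\sigma_P\Lambda.
\label{row}
\end{equation}
Now (\ref{row}) with $l=j+1$ shows that $|\zeta_{j+1}|\le1/(2M')$ in (iv), and
(\ref{fib}) shows that $|\zeta_{j+1}|\le1/2$ in (v). This completes the
induction.

{\it The map.} By (\ref{fib}) with $j=M$, every label is used. Let $j(a)$ be the
first index with label $a$, and define
\[
\phi(a)=\bx_{j(a)},\qquad
\Gamma_P(a,b)=\sum_{i:\,a_i=a}\ \sum_{j:\,a_j=b}G_P(i,j),\qquad
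\Gamma_{P,a}(b)=\sum_{j:\,a_j=b}G_P(j(a),j).
\]
Both functions are at least $1$ where required. Since $\mu_P=4Bn^2q\pi_P$, the
condition $\mu_P\ge1$ gives the lower bound on $q\pi_P$. The bound on the row
sums gives the first cases of (\ref{p2}) and (\ref{p3}), and (\ref{row}) gives
the second case of (\ref{p3}).

In (iii) and (iv), the sum of squares is at most $1/4$. Test (iii), for $P$ and
for its transpose, therefore bounds $|\hat\Gamma_P(\alpha,0)|$ and
$|\hat\Gamma_P(0,\alpha)|$ by $2\mu_PM'\Lambda$. For $\alpha,\beta\ne0$, split
the sum $\hat\Gamma_P(\alpha,\beta)=\sum_{i,j}G_P(i,j)\chi(\alpha a_i+\beta a_j)$
according to which index is larger. Test (iv), for $P$ and for its transpose,
bounds each part by $4\sigma_P\Lambda^2M'$. This proves (\ref{p2}).

For (v), the bound $\zeta_j^2\le(w_j(a_j)+\bar w_j)/(16n^2)$ turns (\ref{bal})
into
\[
\sum_jw_j(a_j)\le3\sum_j\bar w_j+16n^2\Lambda\le3n^2\mu_P+16n^2\Lambda.
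\]
Adding this bound for $P$ and for its transpose, and using $\mu_P\ge1$, gives
(\ref{p1}). The whole procedure uses $J^{O(n)}$ operations on rational numbers
with $J^{O(n)}$ digits.
\end{proof}

\subsection{Type Enumeration}\label{enum}

The sequences $c=(c_1,\ldots,c_L)$ in (\ref{code}) form the shortened
Reed--Solomon code
\[
\calC=\Big\{c\in\F^L:\ \sum_ic_i\omega^{ij}=0,\ j=1,\ldots,k\Big\}.
\]
This code is MDS. Distinct words differ in more than $k$ places, and any $L-k$
symbols of a uniformly chosen word are independent and uniform.

Fix a set $T$ of $t>k$ branches. Let $\calC_T\subseteq\F^T$ consist of the words
of $\calC$ that vanish outside $T$, restricted to $T$. Its dimension is $t-k$.
Let $\calB_T$ be its dual, and let $\calA_T\subseteq\calB_T$ be the dual of the
projection of $\calC$ on $T$. Both are MDS codes, of dimensions $k$ and
$e=\max\{t-L+k,0\}$, respectively.

Let $\nu(v)$ be the number of zeros of $v\in\F^T$. In an MDS code of dimension
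$h$, a nonzero word has fewer than $h$ zeros, and exactly $q^{h-j}$ words vanish
on a given set of $j<h$ places. Summing over the possible sets of zeros gives
\begin{equation}
\sum_{v\in\calB_T\setminus\{0\}}q^{\nu(v)}\le2^tq^k,\qquad
\sum_{v\in\calA_T\setminus\{0\}}q^{\nu(v)}\le2^tq^e.
\label{mds}
\end{equation}
We record one consequence. Suppose that functions $f_i\ge0$ on $\F$ satisfy
$|\hat f_i(\beta)|\le\sigma_i$ for $\beta\ne0$, and $\hat f_i(0)\le q\sigma_i$.
Then Fourier inversion and (\ref{mds}) give, for every $c$,
\begin{equation}
\sum_{d\in\calC_T}\prod_{i\in T}f_i(c_i+d_i)
=q^{-k}\sum_{\beta\in\calB_T}\prod_{i\in T}\hat f_i(\beta_i)\chi(\beta_ic_i)
\le q^{-k}\prod_{i\in T}\hat f_i(0)+2^t\prod_{i\in T}\sigma_i.
\label{poisson}
\end{equation}

Let $\bP=(P_i)_{i\in T}$ be a collection of types that occur, and let
$\pi=\prod_{i\in T}\pi_{P_i}$. By Lemma \ref{l1},
\begin{equation}
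1/\pi\le(\Theta q)^t.
\label{floor}
\end{equation}
For a transmitted word $c$, the {\it class} $(T,\bP)$ consists of the words
$c'\in\calC$ that differ from $c$ exactly on $T$, and for which
$(\phi(c_i),\phi(c_i'))$ has type $P_i$ for every $i\in T$. Every $c'\ne c$
belongs to one class. Let $N_c$ be the size of the class, and let $\bar N$ be
its average over $c\in\calC$. In a random code, this average would be about
$q^{t-k}\pi$.

\begin{lemma}\label{l2}
For every $c$,
\begin{equation}
N_c\le n^{O(t)}\Big[q^{t-k}\pi+\sqrt{q^t\pi}\Big].
\label{nmax}
\end{equation}
If $L\ge2k$, then
\begin{equation}
\bar N\le n^{O(t)}q^{t-k}\big[\pi+q^{2k-L}\sqrt\pi\big].
\label{navg}
\end{equation}
In particular, if $L\ge4k$, then $\bar N\le n^{O(t)}q^{t-k}\pi$.
\end{lemma}

\begin{proof}
The bound (\ref{nmax}) follows from (\ref{p3}) and (\ref{poisson}) with
$f_i=\Gamma_{P_i,c_i}$. For the average, we start from
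\begin{equation}
\bar N\le\sum_{d\in\calC_T}\bE\prod_{i\in T}\Gamma_{P_i}(c_i,c_i+d_i).
\label{start}
\end{equation}
If $t\le L-k$, then the symbols $c_i$, $i\in T$, are independent and uniform,
and (\ref{p1}) gives $\bar N\le\Theta^tq^{t-k}\pi$.

Now let $t>L-k$. Then $e=t-L+k\le t-L/2\le t/2$. By Fourier inversion, the
right--hand side of (\ref{start}) equals
\begin{equation}
q^{-t-k}\sum_{\substack{\alpha,\beta\in\calB_T\\ \alpha+\beta\in\calA_T}}\
\prod_{i\in T}\hat\Gamma_{P_i}(\alpha_i,\beta_i).
\label{dual}
\end{equation}
We bound the sum using (\ref{p2}). The term $\alpha=\beta=0$ is at most
$\Theta^tq^{2t}\pi$.

If exactly one of the two vectors is zero, then the other is a nonzero
$v\in\calA_T$, and the term has modulus at most $\Theta^tq^{3t/2+\nu(v)/2}\pi$.
By (\ref{mds}) and $e\le t/2$, these terms contribute at most
$2(2\Theta)^tq^{2t}\pi$.

If both vectors are nonzero, then, since $\pi_P\le\sqrt{\pi_P}$, the term has
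modulus at most
\[
\Theta^tq^t\sqrt\pi\,q^{(\nu(\alpha)+\nu(\beta))/2}
\le\Theta^tq^t\sqrt\pi\cdot\tfrac12\big(q^{\nu(\alpha)}+q^{\nu(\beta)}\big).
\]
Each $\alpha$ is paired with at most $q^e$ vectors $\beta$, and conversely. By
(\ref{mds}), these terms contribute at most $(2\Theta)^tq^{t+e+k}\sqrt\pi$.

Substituting the three bounds into (\ref{dual}) gives (\ref{navg}). Finally, if
$L\ge4k$, then $q^{2k-L}\le q^{-t/2}\le\Theta^{t/2}\sqrt\pi$ by (\ref{floor}).
\end{proof}

\subsection{The Error Probability}\label{err}

Fix $0<\rho\le1$, and let $s=1/(1+\rho)$ and $A(y)=\sum_xQ(x)W(y|x)^s$. We omit
inputs with $Q(x)=0$ and outputs with $A(y)=0$. Writing $E_0$ for
$E_0(\rho,Q)$, define
\begin{align*}
\kappa(x,x')&=2^{E_0}\sum_yW(y|x)^sW(y|x')^sA(y)^{\rho-1},\\
\Omega=\Omega(\rho,Q)&=\log\sum_{x,x'}Q(x)Q(x')\kappa(x,x')^2.
\end{align*}
The mean of $\kappa$ under $Q\times Q$ is $1$, so $\Omega\ge0$. Equality would
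make the Gram matrix $\kappa$ constant, and hence all rows of $W$ on the support
of $Q$ equal. Thus $\Omega>0$ whenever $I(Q,W)>0$.

Let $p_c$ be the probability, when $c$ is sent, that some word of the class
$(T,\bP)$ is at least as likely as $c$. The Bhattacharyya bound gives
\begin{equation}
p_c\le N_c\,2^{-n\sum_{i\in T}\Delta(P_i)}.
\label{bhat}
\end{equation}
We also need the following variant of the bound of \cite{SF99}.

\begin{lemma}\label{l3}
$p_c\le2^{-tnE_0}\big[N_c\cdot\min\{1/\pi,\ 2^{tn\Omega/2}/\sqrt\pi\}\big]^\rho$.
\end{lemma}

\begin{proof}
Only the $tn$ channel uses in $T$ matter. Let $\bx$ be the transmitted vector
there, let $\bx'$ range over the class, and extend $A$ and $\kappa$ to vectors
as products. Gallager's bound and H\"older's inequality give
\begin{align*}
p_c&\le\sum_{\by}W(\by|\bx)^s\Big[\sum_{\bx'}W(\by|\bx')^s\Big]^\rho\\
&\le\Big[\sum_{\by}W(\by|\bx)^sA(\by)^\rho\Big]^{1-\rho}
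\Big[2^{-tnE_0}\sum_{\bx'}\kappa(\bx,\bx')\Big]^\rho.
\end{align*}
The first bracket is a product over the letters of $\bx$, whose type is $Q$. By
the inequality of the arithmetic and geometric means, it is at most
$2^{-tnE_0}$.

The quantity $\kappa(\bx,\bx')$ has the same value $\Psi$ throughout the class,
where $\log\Psi=n\sum_i\bE_{P_i}\log\kappa$. Apply the inequality
$\bE_P\log f-I(P)\le\log\bE_{Q\times Q}f$ to $f=\kappa$ and to $f=\kappa^2$.
This gives $\pi\Psi\le1$ and $\pi\Psi^2\le2^{tn\Omega}$, as required.
\end{proof}

Suppose that $L\ge2k$. We average Lemma \ref{l3} over $c$, using the concavity
of the $\rho$--th power. By (\ref{navg}) and (\ref{floor}), the average of the
bracket is at most $n^{O(t)}q^{t-k}\Xi$, where
\[
\Xi=\max\Big\{1,\ q^{2k-L}\min\{q,2^{n\Omega}\}^{L/2}\Big\}.
\]
For each $T$ there are $n^{O(t)}$ classes. Therefore
\begin{equation}
\Pe\le\Xi^\rho q^{-\rho k}\sum_{t=k+1}^L\binom Ltn^{O(t)}\,
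2^{-t[nE_0(\rho,Q)-\rho m]}.
\label{main}
\end{equation}
Note that $\Xi=1$ if $L\ge4k$.

\subsection{Completion of the Proofs}

From now on, $Q$ is a fixed distribution. We apply the results above to
$n$--types $Q_n\to Q$ with the same support as $Q$. This changes $E_0$,
$E_{\rm x}$ and $\Omega$ by $o(1)$. In all cases, $n$ is logarithmic in the
length, so the codes are explicit by Lemma \ref{l1}.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $k\to\infty$, and take $m=\lceil2\log k\rceil$, $n=\lfloor m/R\rfloor$ and
$L=kn$. For large $k$, we have $4k\le L<q$, and $\binom Lt\le(3n)^t$ for $t>k$.
If $E_0(\rho,Q)>\rho R$, then (\ref{main}) is bounded by a convergent geometric
series:
\[
\Pe\le q^{-\rho k}\sum_{t>k}2^{-tn[E_0(\rho,Q)-\rho R-o(1)]}
\le2^{-kn[E_0(\rho,Q)-o(1)]}.
\]
Since $kn/K\to1/R$, the first assertion follows from (\ref{rtc}).

For the second, take $\rho\ge1$ with $E_{\rm x}(\rho,Q)>\rho R$. Such values
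exist when $R<R_0(Q)$. By Jensen's inequality,
$\Delta(P)+\rho I(P)\ge E_{\rm x}(\rho,Q_n)$. Every type that occurs has
$I(P)\le R+o(1)$, and hence
\[
\Delta(P)+I(P)\ge E_{\rm x}(\rho,Q)-(\rho-1)R-o(1).
\]
Now (\ref{bhat}) and the last assertion of Lemma \ref{l2} give
\[
\Pe\le q^{-k}\sum_{t>k}2^{-tn[E_{\rm x}(\rho,Q)-\rho R-o(1)]}
\le2^{-kn[R+E_{\rm x}(\rho,Q)-\rho R-o(1)]}.
\]
It remains to take the supremum over $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $(\rho,Q)$ attain $E_{\rm r}(R)>0$. As in \cite{F74} and \cite{Th}, we use
the inner rate $r=E_0(\rho,Q)/\rho$. Then $R<r\le C$ and
$E_{\rm r}(R)=\rho(r-R)$. We claim that the conclusion holds whenever
\begin{equation}
\min\{r,\Omega(\rho,Q)\}\le4R-2r.
\label{cond}
\end{equation}
Take $m=\lceil\log N\rceil$, $n=\lceil m/r\rceil$, $L=\lfloor N/n\rfloor$ and
$k=L-\lceil NR/m\rceil$, and fill the remaining $N-nL$ places with a fixed
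letter. There are at least $2^{NR}$ messages, and $k/L\to1-R/r$. Since
$\Omega>0$, condition (\ref{cond}) implies $R>r/2$, so $L\ge2k$ for large $N$.
Also, $m(L-2k)/N\to2R-r$, so (\ref{cond}) gives $\log\Xi=o(N)$. The sum in
(\ref{main}) is at most $2^{o(N)}$, because $L\log n=o(N)$ and
$nE_0(\rho,Q_n)-\rho m=o(n)$. Hence
\[
\Pe\le2^{-\rho mk+o(N)}=2^{-N[\rho(r-R)-o(1)]},
\]
which proves the claim.

In case (a), we have $4R\ge3C\ge3r$, which implies (\ref{cond}).

In case (b), we may take $Q$ uniform and $\rho\in(0,1]$ such that
$R=\partial E_0(\rho,Q)/\partial\rho$. Let $Y$ have the distribution
$2^{E_0}A(y)^{1+\rho}$, and define $\theta\in[-1,1]$ by
\[
W(Y|0)^s/A(Y)=1+\theta,\qquad W(Y|1)^s/A(Y)=1-\theta.
\]
By the symmetry of the channel, $\bE\theta=0$. Let $v=\bE\theta^2$. Then
$\kappa$ equals $1+v$ on the diagonal and $1-v$ off it, so
\[
\Omega=\log(1+v^2).
\]
Next, $2^{E_0}=\bE(1+\theta)^{1+\rho}\le(1+v)^\rho$, by Jensen's inequality with
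the weight $1+\theta$. Thus $r\le\log(1+v)$. Finally, differentiating $E_0$
gives
\[
R\ln2=\tfrac12\bE\big[(1+\theta)\ln(1+\theta)+(1-\theta)\ln(1-\theta)\big]
\ge\bE\Big[\frac{\theta^2}2+\frac{\theta^4}{12}\Big]\ge\frac v2+\frac{v^2}{12}.
\]
So (\ref{cond}) follows from the inequality
$2\ln(1+v)+\ln(1+v^2)\le2v+v^2/3$ on $[0,1]$. This inequality holds because the
left--hand side vanishes at $v=0$ and has derivative
\[
2+\frac{2v^2(1-v)}{(1+v)(1+v^2)}\le2+\frac v2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We first fix some constants. There is no $P$ with equal marginals $Q$ such that
$I(Q,W)=C$, $I(P)\le C$ and $\Delta(P)=0$. Indeed, for such $(X,X')\sim P$, the
row $Z=W(\cdot|X)$ would equal $W(\cdot|X')$ almost surely. With $Y$ the
response to $X$, we would have
\[
H(Z)\le I(P)\le C=I(Z;Y)\le H(Z).
\]
Then $Z$ would take at least $2^C$ values, with pairwise disjoint supports,
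contrary to $R_0<C$.

By compactness and the lower semicontinuity of $\Delta$, there is
$\gamma\in(0,C)$ such that
\begin{equation}
I(Q,W)\ge C-\gamma\ \text{ and }\ I(P)\le C\quad\text{imply}\quad
\Delta(P)\ge2\gamma.
\label{gap}
\end{equation}
By compactness again, there is $\gamma'\in(0,\gamma]$ such that
$E_{\rm r}(C-\gamma,Q)\ge\gamma'$ whenever $I(Q,W)\ge C-\gamma/2$.

Next, $E_0(\rho,Q)=\rho C$ is impossible for $0<\rho\le1$. It would make
$E_0(\cdot,Q)$ linear on $[0,\rho]$, hence on $[0,1]$ by analyticity, and give
$R_0=C$. We can therefore choose $R^*<C$, larger than $R_0$, $3C/4$ and
$C-\gamma/2$, such that
\[
0<\rho\le1\ \text{ and }\ E_0(\rho,Q)/\rho>R^*\quad\text{imply}\quad
E_0(\rho,Q)<\gamma'.
\]

Let $R>R^*$. In both constructions, $m/n$ tends to a rate $r\in(R^*,C)$ that
satisfies $E_0(\rho,Q)=\rho r$ for some $\rho\in(0,1]$. In particular,
$I(Q,W)\ge r$. In both, the required bound is
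$P_{\max}\le2^{-kn[E_0(\rho,Q)-o(1)]}$, and $\binom Lt\le n^{O(t)}$ for $t>k$.

Fix $c$. By Lemma \ref{l3}, the classes for which the first term of (\ref{nmax})
is the larger one contribute at most the right--hand side of (\ref{main}) with
$\Xi=1$. This has already been bounded. For any other class, let $\bar I$ be the
average of $I(P_i)$ over $i\in T$. Then $N_c\le2^{tn[(r-\bar I)/2+o(1)]}$.
\begin{itemize}
\item If $\bar I\ge r-2\gamma$, then $N_c\le2^{tn[\gamma+o(1)]}$. Every $P_i$
satisfies $I(P_i)\le r+o(1)\le C$, so (\ref{gap}) and (\ref{bhat}) give
$p_c\le2^{-tn[\gamma-o(1)]}$.
\item If $\bar I<r-2\gamma$, then $N_c/\pi\le2^{tn(C-\gamma)}$ for large $n$.
Lemma \ref{l3}, with its parameter optimized, gives
$p_c\le2^{-tnE_{\rm r}(C-\gamma,Q_n)}\le2^{-tn\gamma'}$.
\end{itemize}
Summed over all classes with $t>k$, these terms give at most
$2^{-kn[\gamma'-o(1)]}$. This suffices, since $\gamma'>E_0(\rho,Q)$.
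\end{proof}

\section{Discussion}

\noindent{\bf What replaces the random choice.}
Two mechanisms are at work. In (\ref{nmax}), the Reed--Solomon code meets every
product of pseudo--random sets in at most about the expected number of points,
plus a square--root term. Near capacity this term is harmless, which gives
Theorem \ref{t3}. In (\ref{navg}), the message supplies further averaging.
Because $\phi$ is nonlinear, a given difference $c'-c$ produces different joint
types for different messages. This gives the wider ranges of Theorems \ref{t1}
and \ref{t2}.

\medskip\noindent{\bf Relation to typical random trellis codes.}
The good codes of \cite{Merhav} are defined by bounds on their joint type
enumerators, which involve exponentially many pairs of paths. Lemma \ref{l2}
derives bounds of this kind from conditions that can be checked in polynomial
time. As $R\to0$, the exponent of Theorem \ref{t1}, multiplied by $R$, tends to
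$E_{\rm ex}(0,Q)$, as do the bounds of \cite{Merhav}. At positive rates below
$R_0$, we do not claim to reach those bounds.

\medskip\noindent{\bf Branch size and complexity.}
Our branches have length $O(\log K)$, whereas \cite{Merhav} holds the branch
size fixed. For a rate $m_0/n_0$, one may round $m$ up to a multiple of $m_0$
and delay the output by one long branch. The result is a periodically
time--varying code with branches of size $(m_0,n_0)$, period $O(\log K)$ and
constraint length at most $K+m$. Its exponent is unchanged. The Viterbi decoder
has $q^k\le2^K$ states. For the block codes, this is $2^{N[r-R+o(1)]}$.

\medskip\noindent{\bf A numerical example.}
Consider the binary symmetric channel with crossover probability $0.1$. In bits,
$C=0.531$, $R_0=0.322$ and $R_{\rm crit}=0.189$. At $R=0.3$, Theorem \ref{t2}
uses $\rho\approx0.51$ and $r\approx0.40$, and it attains the sphere--packing
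exponent, $0.052$. At this rate, the Blokh--Zyablov exponent is about $0.017$,
and Forney's exponent is below $0.005$.

\medskip\noindent{\bf What remains open.}
For a general DMC, we do not attain $E_{\rm r}(R)$ at rates below $3C/4$ at
which (\ref{cond}) fails. We also do not know whether Theorem \ref{t3} extends
down to the critical rate. Such an extension would be a large step toward
explicit binary codes on the Gilbert--Varshamov bound. For crossover probability
$0.01$, it would force a relative minimum distance of about $0.077$ at rate
$0.56$, where that bound gives $0.091$.

\section{Fixed Error Probability}

Let $Q$ achieve capacity, and define
\[
\imath(x,y)=\log\frac{W(y|x)}{\sum_{x'}Q(x')W(y|x')}.
\]
We use only inputs in the support of $Q$. For each of them, $\imath(x,Y)$ has
mean $C$ under $W(\cdot|x)$. Let $V(x)$ be its variance, let
$V=\sum_xQ(x)V(x)$, and let $\Phi$ be the standard normal distribution function.

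\begin{theorem}\label{t4}
If $V>0$ and $0<\epsilon<1$, then there are explicit block codes of every large
length $N$, with $\Pe\le\epsilon$ and
\[
\log|\calC|\ge NC+\sqrt{NV}\,\Phi^{-1}(\epsilon)-O(\log N).
\]
\end{theorem}

Among the capacity--achieving distributions, let $Q$ minimize $V$ if
$\epsilon\le1/2$, and maximize it otherwise. If this $V$ is positive, then no
code improves on the first two terms by more than $O(\log N)$ \cite{Str},
\cite{PPV}.

\begin{proof}
The codes are again given by (\ref{code}). A loss of $n^{O(1)}$ per branch in
the main term is no longer affordable, so we need a different inner map.

{\it Parameters.} Define
\[
b(x)=\sum_{x'}Q(x')\Big[\sum_yW(y|x)2^{\imath(x',y)/2}\Big]^2.
\]
Jensen's inequality gives $0<b(x)\le1$. If $V(x)>0$, then the inequality is
strict for the term $x'=x$, so $b(x)<1$. Hence we can fix $\delta\in(0,C/2)$
with $\sum_xQ(x)\log b(x)\le-7\delta$. Call $\bx\in\calX^n$ {\it balanced} if
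its type lies in a fixed neighborhood of $Q$, small enough to ensure that
$\prod_jb(x_j)\le2^{-6n\delta}$. Put
\[
\gamma=\frac{\delta^2}{2C}<\frac\delta4,\quad
n=\lceil\lambda\log N\rceil,\quad m=\lceil n(C+\delta)\rceil,\quad
L=\lfloor N/n\rfloor,\quad S=2^{n(C+\gamma)},
\]
where $\lambda\ge3/\gamma$ is a sufficiently large constant.

{\it The inner map.} Take an extension field $\F'$ of $\F$, of size polynomial
in $N$. Take also a map $\psi:\F'\to\calX^n$ that sends the uniform distribution
to a distribution $\tilde Q$ with $|\tilde Q(\bx)-Q^n(\bx)|\le Q^n(\bx)/N$ for
all $\bx$. Such a map is obtained by rounding. Fix an integer
$j\ge1+(C+\delta)/\gamma$, and consider the maps $\phi(a)=\psi(h(a))$, where $h$
is a polynomial of degree at most $2j$ over $\F'$. There are polynomially many
of them. For uniform $h$, the words $\phi(a)$ are $(2j+1)$--wise independent,
with distribution $\tilde Q$.

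For $a\in\F$ and a joint type $P$, let $p$ be the $\tilde Q$--probability of the
set of $\bx'$ such that $(\phi(a),\bx')$ has type $P$. Call $a$ {\it good} if
$\phi(a)$ is balanced and, for all $P$ and all $\alpha\in\F$,
\begin{equation}
\Big|\sum_{a'\ne a}\chi(\alpha a')
\big(\calI\{(\phi(a),\phi(a'))\text{ has type }P\}-p\big)\Big|
\le2^{n\gamma}\sqrt{qp}.
\label{good}
\end{equation}

Let $h$ be uniform, and condition on $\phi(a)$. Suppose first that
$qp<2^{-n\gamma}$. Except with probability $2^{-n\gamma}$, no $a'\ne a$ gives
the type $P$, and then (\ref{good}) holds for all $\alpha$. Suppose next that
$qp\ge2^{-n\gamma}$. The $2j$--th moment of the sum is the same as for
independent terms, so it is $O(qp+(qp)^j)=O((2^{n\gamma}qp)^j)$. By Markov's
inequality, (\ref{good}) fails for some $\alpha$ with probability
$O(q2^{-n\gamma j})=O(2^{-n\gamma})$. Together with Hoeffding's inequality for
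balance, this shows that $a$ fails to be good with probability $O(N^{-2})$.

The average of the types of the $q$ words has mean within $1/N$ of $Q$ in each
coordinate, and variance at most $1/q\le N^{-3}$. So there is an $h$ for which
this average is within $O(1/N)$ of $Q$, and all but a fraction $N^{-3/2}$ of the
symbols are good. Exhaustive search finds such an $h$ in polynomial time.
Rounding $Q$ to within $N^{-2}$ in this search affects none of the estimates.

{\it A truncated kernel.} Extend $\imath$ additively to vectors, and let
\[
\eta(\bx,\bx')=\sum_{\by}W(\by|\bx)\,2^{\imath(\bx',\by)}\,
\calI\{2^{\imath(\bx',\by)}\le S\}.
\]
This depends only on the joint type, and it is at most $S$. Its mean over
$\bx'\sim Q^n$ is at most $1$. Since
$2^\imath\calI\{2^\imath\le S\}\le\sqrt S\,2^{\imath/2}$, its second moment is at
most $S\prod_jb(x_j)$, which is at most $S2^{-6n\delta}$ for balanced $\bx$.

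For a good $a$, let $f_a(a')=\eta(\phi(a),\phi(a'))\calI\{a'\ne a\}$. Multiply
(\ref{good}) by the value of $\eta$ on $P$, and sum over $P$. By the
Cauchy--Schwarz inequality, the total of the right--hand sides is at most
\[
n^{O(1)}2^{n\gamma}\sqrt{qS2^{-6n\delta}}\le n^{O(1)}S2^{-9n\delta/4}.
\]
Also, $|\sum_{a'\ne a}\chi(\alpha a')|=1$ for $\alpha\ne0$. Let
$\sigma=S2^{-2n\delta}$, which tends to infinity. For large $N$, we obtain
\begin{equation}
\hat f_a(0)\le q(1+1/N)+\sigma\le q\sigma,\qquad
|\hat f_a(\alpha)|\le\sigma\quad(\alpha\ne0).
\label{fa}
\end{equation}

{\it Decoding.} Let $z$ be a bounded parameter, to be chosen below. Let $k$ be
the smallest integer for which
\[
\tau:=m(L-k)+\log N\le nLC+z\sqrt{nLV}.
\]
Then $k/L\to\delta/(C+\delta)$. Say that $c'$ is {\it accepted} if
$\sum_i\imath(\phi(c_i'),\by_i)\ge\tau$ and no term of this sum exceeds
$\log S$. The ML decoder is at least as good as the decoder that looks for a
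unique accepted word.

Except with probability $LN^{-3/2}$, all symbols of the transmitted word $c$ are
good. For such a $c$, the probability that another word is accepted is at most
$2^{-\tau}\Sigma$, where
\[
\Sigma=\sum_{c'\ne c}\prod_{i=1}^L\eta(\phi(c_i),\phi(c_i')).
\]
Group the words $c'$ by the set $T$ on which they differ from $c$, and bound the
factors outside $T$ by $S$. Then (\ref{poisson}) and (\ref{fa}) give
\begin{align*}
\Sigma&\le\sum_{T:\,|T|>k}S^{L-|T|}
\Big[q^{-k}\big(q(1+1/N)+\sigma\big)^{|T|}+(2\sigma)^{|T|}\Big]\\
&\le q^{L-k}\Big(1+\frac1N+\frac{2S}q\Big)^L+4^LS^L2^{-2n\delta k}.
\end{align*}
Since $S/q\le1/N$, the first term is $O(|\calC|)$. The logarithm of the second
is
\[
N\Big[C+\gamma-\frac{2\delta^2}{C+\delta}+o(1)\Big]\le N(C-\gamma),
\]
so it is smaller than $|\calC|$. Hence $2^{-\tau}\Sigma=O(1/N)$.

It remains to bound the probability that $c$ itself is not accepted. By
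Hoeffding's inequality, some term exceeds $\log S$ with probability $O(1/N)$.
Given $c$, the sum $\sum_i\imath(\phi(c_i),\by_i)$ consists of $nL$ independent
bounded terms, each of mean $C$. Let $V_c$ be their average variance. The
symbols $c_i$ are uniform and pairwise independent, so $\bE(V_c-V)^2=O(1/L)$. In
particular, $V_c\ge V/2$ except with probability $O(1/L)$. For such $c$, the
Berry--Esseen theorem bounds the probability that the sum is below $\tau$ by
\[
\Phi\big(z\sqrt{V/V_c}\big)+O(N^{-1/2})\le\Phi(z)+O(|V_c-V|)+O(N^{-1/2}).
\]
Altogether, $\Pe\le\Phi(z)+O(L^{-1/2})$. So $\Pe\le\epsilon$ for a suitable
$z=\Phi^{-1}(\epsilon)-O(L^{-1/2})$. The theorem follows, because $m$, $N-nL$
and $\sqrt{N/L}$ are all $O(\log N)$.
\end{proof}

\end{document}
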